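\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}
\declaretheorem[name=Remark,sibling=theorem,style=remark]{remark}

\title{A Short Proof of the $k$-bit Sensitivity Bound for LZ77}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bathie, Huber, Lagarde and Zemmari proved that $k$ substitutions turn a word with $z$ LZ77 phrases into a word with at most $3z+4k$ phrases. Inenaga sharpened this to $3z+3k-6$ for $k\ge2$. Both proofs are amortized analyses that follow the edited word phrase by phrase.

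We give a short proof of the bound $3z+3k$ that uses no induction, invariant or potential function. Before any edit is made, we redirect the references of the parse so that \emph{every position is copied at most twice}. This leaves at most $3z$ pieces. An edit then affects only three positions: its own and the two that copy it.

The same construction gives Inenaga's upper bound in full, including insertions and deletions. With one more counting argument, it also shows that the number of phrases can grow by a factor close to $3$ only if $z=O(\sqrt{kn})$, where $n$ is the length of the word. This closes a gap of a factor $k$ left open by Bathie et al.
\end{abstract}

\section{Introduction}\label{sec:intro}

How much can a few changes to a word increase its compressed size? For LZ78 the answer is the \emph{one-bit catastrophe} of Lagarde and Perifel~\cite{LP18}: one extra letter can make a compressible word incompressible. Giuliani et al.~\cite{GILRSU25} found a related instability in the Burrows--Wheeler transform. The LZ77 algorithm~\cite{ZL77} behaves much better. In their study of the \emph{sensitivity} of compressors, Akagi, Funakoshi and Inenaga~\cite{AFI23} showed that one edit at most doubles the number $C(w)$ of LZ77 phrases of a word $w$. Global operations are different: Shibata and Fujie~\cite{SF26} showed that deleting a prefix can cost a logarithmic factor.

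Bathie, Huber, Lagarde and Zemmari~\cite{BHLZ26} discovered that the factors lost to successive edits do not accumulate. Their main theorem states that $C(w')\le 3C(w)+4k$ whenever $w'$ is obtained from $w$ by at most $k$ substitutions. They attach a jump function to every prefix of $w'$ and prove a lemma comparing the iterates of two such functions. A case analysis then bounds the cost of each phrase of $w$ by a drop in jump depth, and the drops telescope.

The simplest earlier proof we know is due to Inenaga~\cite{Ine26}. He obtains the optimal bound $3C(w)+3k-6$ for $k\ge2$, and he also allows insertions and deletions. He maintains a set of \emph{breaks}, initially placed at the edits, with the invariant that the text between consecutive breaks is available in $w'$. Each phrase is cut according to the breaks in its source. These breaks are then replaced by new ones, and the invariant is proved again. An amortized count of the breaks and the optimality of greedy parsing finish the proof.

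Both arguments keep track of which damaged parts of $w$ have reappeared in $w'$ so far. We show that this bookkeeping can be dropped. The theorem follows from a property of the unedited word alone.

\subsection{Our Results}

\subsubsection{The Upper Bound in the General Case}

Let $B(w,k)$ be the set of words obtained from $w$ by at most $k$ substitutions. Our main contribution is a new proof of the following statement. It contains the main theorem of~\cite{BHLZ26}, with the better coefficient of $k$ first obtained in~\cite{Ine26}.

\begin{restatable}{theorem}{UpperGeneral}\label{thm:general}
Every word $w$, every integer $k\ge0$ and every $w'\in B(w,k)$ satisfy
\[
  C(w')\le 3\,C(w)+3k .
\]
\end{restatable}

\begin{remark}
The proof uses only the definition of LZ77. Neither coefficient can be lowered, since for every $k\ge2$ there are $w$ and $w'\in B(w,k)$ with $C(w)=\Theta(k)$ and $C(w')=3C(w)+3k-6$~\cite{Ine26}.
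\end{remark}

\subsubsection{Upper Bounds Depending on the Compression Ratio}

Bathie et al.\ also prove a trichotomy for words of length $n$ with $C(w)\gg k$. The ratio $C(w')/C(w)$ is always at most about $3$. It is at most about $2$ once $C(w)\gg k^{3/2}\sqrt n$, and at most about $1$ if moreover $C(w)\gg k^{1/3}n^{2/3}$. Their proof uses the jump function again. Our construction replaces it there too, and a direct count lowers the first threshold.

\begin{restatable}{theorem}{UpperRegime}\label{thm:regimes}
Let $w$ have length $n$, let $1\le k\le n$ and let $w'\in B(w,k)$. Then
\[
  C(w')\le 2\,C(w)+\sqrt{kn}+4k
  \qquad\text{and}\qquad
  C(w')\le C(w)+8\,k^{1/3}n^{2/3}.
\]
\end{restatable}

\begin{remark}
For every even $k\ge2$, Bathie et al.\ construct arbitrarily long words with $C(w)\sim\sqrt{kn/2}$ and ratio tending to $3$. They conjecture that the true threshold has the larger order $k^{3/2}\sqrt n$. By Theorem~\ref{thm:regimes}, a ratio of at least $2+\delta$ forces $C(w)\le5\sqrt{kn}/\delta$. So the conjecture fails, and their construction is optimal up to a constant factor. To our knowledge this is new.
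\end{remark}

\subsection{Organization of the Paper and Technical Overview}

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:general} contains the whole proof of Theorem~\ref{thm:general}.

An edit is expensive when many phrases copy the edited position. We therefore let only the first of these phrases copy the position itself. The second copies it from the first, the third from the second, and so on. Now no position is copied more than twice. Neighbouring positions are redirected in the same way except where an earlier source ends, and each end of a source causes at most one exception. Thus a phrase costs three (itself and the two ends of its source), and an edit costs three (itself and its two copies).

The ingredients have the following origins. The redirection is the classical first-child/next-sibling representation of a forest~\cite[Section~2.3.2]{Knu97}, applied to the forest of references of a parse (see, e.g., \cite{BFHMP24}). The count of exceptions resembles the count of trapezoids in the vertical decomposition of a set of segments~\cite[Chapter~6]{BCKO08}. Using a phrase as a spare copy of its source is central to both~\cite{BHLZ26} and~\cite{Ine26}, and Inenaga also pays for the two ends of each source. What we add is that the redirection can be done once, by an explicit rule that does not depend on the edits.

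The rest of the paper is not needed for Theorem~\ref{thm:general}. Section~\ref{sec:regimes} proves Theorem~\ref{thm:regimes}. Appendix~\ref{app:indel} treats insertions, deletions and the additive constant $-6$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The positions of a word $w$ of length $n$ are $1,\dots,n$, and $w[p]$ is the letter at position $p$. Intervals are intervals of integers. For an interval $I$ of positions, $w[I]$ is the substring occupying $I$, and $I-d$ is the translate of $I$ by $d$ to the left. The endpoints of a nonempty interval are its least and greatest elements.

\subsection{LZ77 parsing}

As in~\cite{BHLZ26,Ine26}, we use LZ77 with self-reference. A word is cut into \emph{phrases} from left to right. The next phrase is the longest, possibly empty, prefix of the remaining text that also has an occurrence starting further left, followed by one more letter if any remains. The number of phrases of $w$ is $C(w)$. Since the prefix is a longest one, in any word
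\begin{equation}\label{eq:greedy}
  \text{a phrase other than the last has no occurrence starting further left.}\tag{$*$}
\end{equation}

The empty word has no phrases and satisfies Theorem~\ref{thm:general}. From now on we fix a word $w$ of length $n\ge1$ with $z=C(w)$ phrases, and we identify its $j$-th phrase with the interval $P_j=[l_j,r_j]$ that it occupies. The positions $r_j$ are the \emph{phrase-ends}, and all other positions are called \emph{copied}. If $l_j<r_j$, the parse provides an offset $d_j\ge1$ such that
\[
  w[x]=w[x+d_j]\qquad\text{for all } x\in S_j:=[l_j,r_j-1]-d_j .
\]
We call $S_j$ the \emph{source} of $P_j$. If $l_j=r_j$, we set $S_j=\emptyset$.

\section{A general upper bound on LZ77 sensitivity}\label{sec:general}

\UpperGeneral*

We first define the redirection, which involves only $w$. Figure~\ref{fig:example} shows an example.

\begin{definition}[Chains, predecessors and marks]\label{def:chain}
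The \emph{chain} of a position $x$ is the list
\[
  x,\quad x+d_{j_1},\quad x+d_{j_2},\quad\dots
\]
where $j_1<j_2<\cdots$ are the indices $j$ with $x\in S_j$. It is strictly increasing, because $d_j\ge1$ and $x+d_j\in P_j$.
\begin{itemize}
\item For a copied position $p\in P_j$, let $f(p)$ be the entry just before $p$ in the chain of $p-d_j$.
\item For each $j$, \emph{mark} the position $r_j$. For each endpoint $y$ of $S_j$, also mark the entry just after $y+d_j$ in the chain of $y$, if there is one.
\end{itemize}
Let $M$ be the set of marked positions, so that $|M|\le3z$.
\end{definition}

\begin{proposition}\label{prop:chain}
The map $f$ has the following properties.
\begin{enumerate}
\item[(1)] $f(p)<p$ and $w[f(p)]=w[p]$ for every copied position $p$.
\item[(2)] Every position has at most two preimages under $f$.
\item[(3)] If $p$ and $p+1$ are unmarked copied positions, then $f(p+1)=f(p)+1$.
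\end{enumerate}
\end{proposition}

\begin{proof}
(1) A chain is increasing, and all its entries carry the same letter.

(2) A position $q$ lies in at most two chains: its own and, if $q$ is a copied position of $P_j$, that of $q-d_j$. A preimage of $q$ is the entry just after $q$ in one of them.

(3) The two positions lie in the same phrase $P_j$. Put $x=p-d_j$. If no $S_i$ with $i<j$ meets $\{x,x+1\}$, then $f(p)=x$ and $f(p+1)=x+1$. Otherwise take the largest such $i$. Suppose that $S_i$ contains only one element $y$ of $\{x,x+1\}$. Then $y$ is an endpoint of $S_i$, so the entry just after $y+d_i$ in the chain of $y$ is marked. By the choice of $i$, this entry is $y+d_j\in\{p,p+1\}$, a contradiction. So $S_i$ contains both elements, and $f(p)=x+d_i$ and $f(p+1)=x+1+d_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $E$ be the set of positions where $w$ and $w'$ differ. By~(2), the set
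\[
  M\cup E\cup f^{-1}(E)
\]
has at most $3z+k+2k$ elements. It suffices to show that every phrase of $w'$ meets it. The last phrase contains $n=r_z\in M$. Suppose that another phrase occupies an interval $I$ that avoids this set. By~(1) and~(3), $f$ translates $I$ to the left. Neither $I$ nor $f(I)$ meets $E$, so
\[
  w'[I]=w[I]=w[f(I)]=w'[f(I)] .
\]
This contradicts~\eqref{eq:greedy}.
\end{proof}

\begin{figure}[ht]
\[
\begin{array}{r|c|c|c|c|c|cccc|cccccc|}
p     &1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
w[p]  &a&b&c&d&e&b&c&d&g&a&b&c&d&e&h\\
p-d_j & & & & & &2&3&4& &1&2&3&4&5& \\
f(p)  & & & & & &2&3&4& &1&6&7&8&5& \\
M     &\bullet&\bullet&\bullet&\bullet&\bullet& & & &\bullet& &\circ& &\circ& &\bullet
\end{array}
\]
\caption{A word with seven phrases and sources $S_6=[2,4]$ and $S_7=[1,5]$. The chains with more than one entry are $(1,10)$, $(2,6,11)$, $(3,7,12)$, $(4,8,13)$ and $(5,14)$. Filled marks are phrase-ends. The two hollow marks come from the endpoints of $S_6$.}
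\label{fig:example}
\end{figure}

\begin{remark}
The redirection never lengthens a reference, since $p-f(p)\le d_j$ for $p\in P_j$. The same proof therefore applies to the sliding-window variant, in which a match must start at most $W$ positions before its phrase.
\end{remark}

\section{Fine-grained sensitivity upper bounds}\label{sec:regimes}

Let $1\le k\le n$, let $w'\in B(w,k)$, and let $E$ be the set of edited positions. Let $s_j$ be the number of phrases of $w'$ that start in $P_j$, and let $N_t$ be the number of indices $j$ with $s_j\ge t$. In the notation of~\cite{BHLZ26}, $N_2=p_2z$ and $N_3=p_3z$. We follow the plan of that paper: we bound $C(w')$ in terms of $N_2$ and $N_3$, and then bound these two numbers.

\subsection{Using only some of the phrases}\label{sec:subset}

Given $J\subseteq[1,z]$, let all indices in Definition~\ref{def:chain} range over $J$ only. We obtain a map $f_J$ on the copied positions of the phrases $P_j$ with $j\in J$, and a set $M_J$ of at most $3|J|$ marks. The proof of Proposition~\ref{prop:chain}, with its indices also restricted to $J$, shows that (1)--(3) hold on the domain of $f_J$.

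\begin{lemma}\label{lem:sum}
We have $C(w')\le z+N_2+N_3+3k$.
\end{lemma}

\begin{proof}
Take $J=\{j:s_j\ge3\}$. A phrase of $w'$ that starts in $P_j$ with $j\in J$ either contains $r_j\in M_J$, or lies in $[l_j,r_j-1]$ and is not the last phrase. In the second case it meets $M_J\cup E\cup f_J^{-1}(E)$, as in the proof of Theorem~\ref{thm:general}. Hence $\sum_{j\in J}s_j\le3N_3+3k$, and
\[
  C(w')=\sum_j s_j\le(z-N_2)+2(N_2-N_3)+3N_3+3k .\qedhere
\]
\end{proof}

\subsection{Clean phrases}

As in~\cite{BHLZ26}, call $P_j$ \emph{clean} if it avoids $E$. All but at most $k$ phrases are clean. An \emph{inner phrase} of $P_j$ is a phrase of $w'$ contained in $[l_j,r_j-1]$. Among the $s_j$ phrases of $w'$ that start in $P_j$, only the last can fail to be inner.

\begin{lemma}\label{lem:clean}
Let $I$ be the interval of an inner phrase of a clean phrase $P_j$. Then the subinterval $I-d_j$ of $S_j$ meets $E$, and it is not contained in the source of any clean $P_i$ with $i<j$.
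\end{lemma}

\begin{proof}
Otherwise $w'[I]=w[I]$ would also occur in $w'$ at $I-d_j$, or at $I-d_j+d_i\subseteq P_i$, respectively. Both contradict~\eqref{eq:greedy}.
\end{proof}

The first bound below comes from counting distinct sources, as in~\cite{BHLZ26}; for one edit, the order $n^{2/3}$ goes back to Castelli and Lastras-Monta\~no~\cite{CL}. The second bound saves the factor $k$, by showing that the relevant sources form at most $k-1$ nested families.

\begin{proposition}\label{prop:counts}
We have $N_2\le\frac32k^{1/3}n^{2/3}+k$ and $N_3\le\sqrt{(k-1)n}+k$.
\end{proposition}

\begin{proof}
The terms $+k$ account for the phrases that are not clean, so we count only clean phrases.

By Lemma~\ref{lem:clean}, those with $s_j\ge2$ have pairwise distinct sources, all meeting $E$. At most $k\ell$ intervals of length $\ell$ meet $E$. Since $|S_j|=|P_j|-1$, at most $\sum_{1\le\ell\le L-1}k\ell\le kL^2/2$ of these phrases have length at most $L$. At most $n/L$ phrases are longer. Taking $L=(n/k)^{1/3}$ gives the first bound.

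A clean phrase with $s_j\ge3$ has two adjacent inner phrases. Translating them by $-d_j$ gives adjacent intervals $A_j,B_j\subseteq S_j$, with $A_j$ on the left, and both meet $E$. Let $e_j$ be the last element of $E$ in $A_j$. Then the next element of $E$ exists and lies in $B_j$. In particular, $e_j$ takes at most $k-1$ values.

Suppose that $e_i=e_j$ with $i<j$. Then $S_i$ contains $e_j$ and the next element of $E$, so it meets both $A_j$ and $B_j$. By Lemma~\ref{lem:clean}, it contains neither $A_j$ nor $B_j$. Hence $S_i$ lies in the interval $A_j\cup B_j$ and misses both of its endpoints, so $|S_j|\ge|S_i|+2$. If $m_e$ phrases have $e_j=e$, their sources therefore have total length at least $2+4+\dots+2m_e\ge m_e^2$. All sources together have length at most $n$, so $\sum_e m_e^2\le n$. The Cauchy--Schwarz inequality gives $\sum_e m_e\le\sqrt{(k-1)n}$.
\end{proof}

\subsection{The trichotomy}

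\UpperRegime*

\begin{proof}
Combine Lemma~\ref{lem:sum} with Proposition~\ref{prop:counts}. For the first bound, use $N_2\le z$. For the second, we get $C(w')\le z+\frac32k^{1/3}n^{2/3}+\sqrt{kn}+5k$, and $k\le\sqrt{kn}\le k^{1/3}n^{2/3}$ because $k\le n$.
\end{proof}

\section{Conclusion and Future Work}

LZ77 tolerates many edits because, at the price of a factor $3$, its references can be arranged so that no position is copied more than twice. It would be interesting to know which other compression schemes admit such a rearrangement. Schemes that restrict where a source may end, such as LZ-End, are a natural next case, since our redirection need not respect the restriction. We also leave open the best constants in Theorem~\ref{thm:regimes}.

\appendix

\section{Insertions, deletions and the additive constant}\label{app:indel}

Proposition~\ref{prop:chain} does not mention the edits, so it serves equally well for insertions and deletions. We use it to reprove the upper bound of~\cite{Ine26} in full. The way of locating edits in an alignment, and the idea of saving on the first two phrases and the last, are taken from that paper.

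\begin{theorem}[Inenaga]
Let $w$ be nonempty and let $k\ge2$. If $w'$ is obtained from $w$ by at most $k$ insertions, deletions and substitutions, then $C(w')\le3C(w)+3k-6$.
\end{theorem}

\begin{proof}
Let $M$ be any set of marks containing the phrase-ends. Let $f$ be any map on the copied positions that satisfies (1) and~(3) and gives each position at most $c$ preimages. We first show that
\begin{equation}\label{eq:indel}
  C(w')\le|M|+(c+1)k .\tag{$**$}
\end{equation}
We may assume that $w'$ is nonempty. Write $w$ above $w'$ in an alignment in which at most $k$ columns are edits and every other column holds two equal letters. For each edit column, take the last position of $w$ in or before that column, if there is one. Let $E$ be the set of these positions. Select the edit columns and the columns of the positions in $M\cup f^{-1}(E)$. At most $|M|+(c+1)k$ columns are selected.

Split the columns into $C(w')$ consecutive blocks whose lower rows spell the phrases of $w'$. The last column is an edit or holds position $n$, so the last block has a selected column. Suppose that another block has none. Then both its rows spell $w[I]$ for an interval $I$ that avoids $M\cup f^{-1}(E)$, and $f$ translates $I$ to the left. An edit in any column from that of $\min f(I)$ to that of $\max f(I)$ would put an element of $f(I)$ in $E$. So these columns contain no edit, and their lower row spells $w[f(I)]=w[I]$. This contradicts~\eqref{eq:greedy} and proves~\eqref{eq:indel}.

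It remains to choose $M$ and $f$. The phrase $P_1$ is a single letter and has no copied position. On the copied positions of $P_2$, if any, keep the original reference $f(p)=p-d_2$. For $z\le2$, let $M$ be the set of phrase-ends. If $z=1$, then $c=0$ and \eqref{eq:indel} gives $1+k\le3k-3$. If $z=2$, we can take $c=1$, and it gives $2+2k\le3k$.

For $z\ge3$, apply Section~\ref{sec:subset} with $J=[3,z]$. Use $f_J$ on the phrases $P_3,\dots,P_z$, and put $M=M_J\cup\{r_1,r_2\}$. Properties (1) and~(3) hold. A position of $P_1\cup P_2$ lies only in its own chain, so it has at most one preimage under $f_J$, and at most one more in $P_2$. Every other position has at most two preimages under $f_J$ and none in $P_2$. Thus we can take $c=2$. Finally, for $y\in S_z$ the entry $y+d_z$ is the last in the chain of $y$, so the index $z$ contributes only the mark $r_z$. Hence $|M|\le2+3(z-3)+1=3z-6$, and \eqref{eq:indel} gives the theorem.
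\end{proof}

\end{document}
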